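\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ind{{\bf 1}}

\title{Smith's shadowing formula for Gaussian random surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60G15; 60G10; 60G70; 78A45}
\keywords{Rough surface, Shadowing function, One-sided barrier problem, Persistence, Log-concavity}

\begin{document}

\begin{abstract}
We study the probability $S(\mu)$ that a point of a stationary Gaussian surface is reached by rays of slope $\mu$. Since 1967 this one-sided barrier probability has been computed in applications from a heuristic formula due to Smith. We prove that the formula is correct up to absolute constants for every isotropic Gaussian surface and every angle. For every smooth isotropic surface it is asymptotically exact at grazing incidence, with a polynomially small relative error. The same holds for its two-direction version when the covariance decays polynomially. The convergence is not uniform in the surface: for a broad Phillips spectrum we obtain a different limit law.
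\end{abstract}

\maketitle

\section{Introduction}

Let $X=\{X(t);t\in\RR\}$ be a centered stationary Gaussian process with continuously differentiable paths, covariance $r(t)=\EE[X(0)X(t)]$ and slope variance $\sigma^2=\EE[X'(0)^2]>0$. We view its graph as a vertical section of a rough surface, on which parallel rays of slope $\mu>0$ fall from the right. A point $x$ is {\it lit} if
\[
X(x+t)\le X(x)+\mu t\quad\mbox{for all }t\ge0 .
\]
The {\it shadowing function} and the {\it masking function} are
\[
S(\mu)=\PP[0\mbox{ is lit}],\qquad g_\mu(s)=\PP[0\mbox{ is lit}\mid X'(0)=s].
\]
Conditional laws are always defined by Gaussian regression, and $g_\mu(s)=0$ for $s>\mu$. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function.

The computation of $S$ is a classical problem in the theory of wave scattering, see \cite{Beckmann,Wagner,BF}. It is a one-sided barrier problem for a non-Markovian process, and no closed form is known. Smith \cite{Smith} assumed that a ray leaving the surface is intercepted at a rate which depends only on its current height. With
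\[
\Lambda(\mu)=\frac1\mu\,\EE[(X'(0)-\mu)_+],\qquad\mbox{so that}\qquad 1+\Lambda(\mu)=\frac1\mu\,\EE[(\mu-X'(0))_+],
\]
this leads to
\begin{equation}\label{smith}
g_\mu(s)\approx\frac{1}{1+\Lambda(\mu)}\quad(s\le\mu),\qquad
S(\mu)\approx S_*(\mu):=\frac{\Phi(\mu/\sigma)}{1+\Lambda(\mu)} .
\end{equation}
For a point which has to be both lit from one direction and seen from another, the same assumption gives $1/(1+\Lambda(\mu_1)+\Lambda(\mu_2))$. These formulas are standard in remote sensing and in computer graphics, see \cite{Heitz} for a survey and \cite{CXDJ} for a recent use of the assumption. It has long been argued that the neglected correlations should matter little at grazing incidence, where the obstacles are far away (see \cite{BF}). As far as we know, however, the accuracy of \eqref{smith} has only been assessed numerically, for particular covariances \cite{BH,BSB}. Self-affine surfaces have also been studied by simulation \cite{SC,PM}.

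One exact relation is well known, the conservation of the incoming flux:
\begin{equation}\label{flux}
\EE\big[(\mu-X'(0))\,\ind_{\{0\mbox{\scriptsize\ is lit}\}}\big]=\mu .
\end{equation}
It shows that \eqref{smith} would be exact if $g_\mu$ were constant on $(-\infty,\mu]$, see \cite{Heitz}. By itself it gives no upper bound on $S(\mu)$, and for small $\mu/\sigma$ it gives a lower bound which misses $S_*(\mu)$ by a factor of order $\sqrt{\ln(\sigma/\mu)}$. A similar loss is familiar in the theory of persistence. Molchan \cite{Molchan} used an identity based on stationarity to find the persistence exponent of fractional Brownian motion. The related method of Aurzada, Guillotin-Plantard and P\`ene \cite{AGP} applies to Gaussian sums with regularly varying variance, and loses a factor $\sqrt{\ln n}$ in the lower bound. For fractional Brownian motion, Hashorva and Novikov \cite{HN} recently obtained exact asymptotics for all Hurst indices, from self-similarity and the log-concavity of Gaussian orthant probabilities. Our surfaces have no scaling property, and we look for bounds which do not depend on their spectrum.

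The following hypotheses will be used.
\begin{description}
\item[(H1)] $X$ is the restriction to a line of a centered stationary isotropic Gaussian field $\mathbf X$ on $\RR^2$. That is,
$r(t)=\int J_0(kt)\,G(dk)$, where $J_0$ is the Bessel function and $G$ is a finite measure on $(0,\infty)$;
\item[(H2)] The paths of $X$ are twice continuously differentiable;
\item[(H3)] As $t\to\infty$, $r(t)\to0$ and $r'(t)=O(t^{-\beta})$ for some $\beta\in(0,1/2]$.
\end{description}
An atom of $G$ at $0$ would only add a random constant to the surface, so nothing is lost by excluding it. We shall see that (H1) implies (H3).

\begin{thm}\label{thm1}
For every $X$ and every $\mu>0$,
\[
S(\mu)\ge\frac1{14}\min\Big(1,\frac\mu\sigma\Big).
\]
There is an absolute constant $C_0$ such that $S(\mu)\le C_0\,\mu/\sigma$ under (H1). In particular, under (H1) the ratio $S(\mu)/S_*(\mu)$ lies between two positive absolute constants.
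\end{thm}

\begin{thm}\label{thm2}
Assume (H2) and (H3). There exist $\varepsilon,\delta>0$ such that, as $\mu\to0$,
\[
g_\mu(s)=\frac{1+O(\mu^\delta)}{1+\Lambda(\mu)}
\quad\mbox{uniformly for }-\varepsilon\sqrt{\ln(1/\mu)}\le s\le\mu ,
\]
and
\[
S(\mu)=S_*(\mu)\big(1+O(\mu^\delta)\big)\sim\sqrt{\frac\pi2}\,\frac\mu\sigma .
\]
\end{thm}

\begin{thm}\label{thm3}
Assume (H1), (H2), and $r(t)=O(t^{-\beta})$ for some $\beta>0$. Fix unit vectors $e_1\ne e_2$, a vector $\mathbf s\in\RR^2$ with $\mathbf s\cdot e_i\le0$ for $i=1,2$, and $\lambda>0$. Put $\mu_1=\mu$ and $\mu_2=\lambda\mu$. There exists $\delta'>0$ such that, as $\mu\to0$,
\[
\PP\big[\mathbf X(te_i)\le\mathbf X(0)+\mu_it\ \ \forall t\ge0,\ i=1,2\ \big|\ \nabla\mathbf X(0)=\mathbf s\big]
=\frac{1+O(\mu^{\delta'})}{1+\Lambda(\mu_1)+\Lambda(\mu_2)} .
\]
\end{thm}

Thus the slope variance alone determines the order of magnitude of the lit fraction of an isotropic surface, however many scales the surface contains. The constants in Theorems \ref{thm2} and \ref{thm3} do depend on the surface. This cannot be avoided in Theorem \ref{thm2}: along a family of isotropic surfaces used to model the sea, $S/S_*$ can be made to tend to $2/\pi$ as $\mu\to0$. We do not know the best constants in Theorem \ref{thm1}.

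Section \ref{examples} contains this example and two others. In Section \ref{aux} we use the log-concavity of the integrand in \eqref{flux} to estimate the correlations of the flux. Theorem \ref{thm1} is deduced in Section \ref{Pf1}. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{Pf2}, by conditioning and Slepian's lemma.

Throughout, $F$ denotes the spectral measure of $X'$, which has mass $\sigma^2$, and $A(y)=\int_0^1e^{iyv}dv$. Note that
\begin{equation}\label{A}
A(0)=1,\qquad |A(y)|\le\min(1,2/|y|),\qquad |A(y)-A(y')|\le|y-y'|/2 .
\end{equation}

\section{Three examples}\label{examples}

\subsection{Isotropic and self-affine surfaces.}
Assume (H1). Since $J_0(y)=\frac1\pi\int_0^\pi\cos(y\cos\theta)d\theta$, every even measurable function $f\ge0$ satisfies
\begin{equation}\label{F}
\int f\,dF=\int G(dk)\,\frac2\pi\int_0^k\frac{f(\omega)\,\omega^2}{\sqrt{k^2-\omega^2}}\,d\omega .
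\end{equation}
In particular $\int k^2G(dk)=2\sigma^2$.

\begin{lem}\label{H1H3}
(H1) implies (H3) with $\beta=1/2$.
\end{lem}
\begin{proof}
Dominated convergence gives $r(t)\to0$. As $|J_0'(y)|\le Cy^{-1/2}$, we also have $|r'(t)|\le Ct^{-1/2}\int k^{1/2}G(dk)$.
\end{proof}

Hence Theorems \ref{thm1} and \ref{thm2} apply to every smooth isotropic surface, however slowly its covariance decays. They also apply after a linear change of the horizontal coordinates, which only rescales each section.

A self-affine surface with Hurst index $H\in(0,1)$ and cut-off $K\ge2$ corresponds to $G(dk)=k^{-1-2H}\ind_{[1,K]}(k)dk$. Then $\sigma$ is of order $K^{1-H}$. By Theorem \ref{thm1}, $S(\mu)$ is comparable to $\min(1,\mu K^{H-1})$ for all $\mu$ and $K$, with constants depending only on $H$.

\subsection{A sinusoidal profile.}
Let $r(t)=\cos t$, so that $X$ is a sinusoid with amplitude $\rho$ and an independent uniform phase. Consider a point at distance $y\le\pi/2$ to the right of a crest. The higher points on its right are at distance at least $\pi$, and they exceed it by at most $\rho y^2/2$. The point is therefore lit if $\rho\le1$ and $y^2\le\mu$. This gives $S(\mu)\ge c\sqrt\mu$ for $\mu\le1$. So (H1) cannot be dropped from the upper bound of Theorem \ref{thm1}, nor (H3) from Theorem \ref{thm2}.

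\subsection{The Phillips spectrum.}
Let $K>1$, $n=\ln K$ and $G(dk)=\frac2nk^{-3}\ind_{[1,K]}(k)dk$, so that $\sigma=1$. This is the saturation spectrum of wind waves \cite{Phillips}. Every octave contributes equally to the slope variance.

\begin{prop}\label{phillips}
For fixed $\mu>0$ and $s\le\mu$, as $K\to\infty$,
\[
\PP[0\mbox{ is lit},\,X'(0)\le s]\to\int_{-\infty}^s\big(1-e^{-2\mu(\mu-y)}\big)\varphi(y)\,dy .
\]
In particular $S(\mu)\to2\Phi(\mu)-1$.
\end{prop}

In this limit the masking function depends on the slope. Moreover $(2\Phi(\mu)-1)/S_*(\mu)\to2/\pi$ as $\mu\to0$, so the limits $K\to\infty$ and $\mu\to0$ of $S/S_*$ do not commute. The picture used below, a diffusion across scales killed at a barrier, also underlies Persson's heuristic theory of elastic contact \cite{Persson}.

\begin{proof}
Let $Y(t)=(X(t)-X(0))/t$, so that $0$ is lit if and only if $\sup_{t>0}Y(t)\le\mu$. We have
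\[
\EE[Y(t)Y(t')]=\int A(\omega t)\overline{A(\omega t')}\,F(d\omega).
\]
Here $F$ is the law of $K^{\upsilon}\cos\theta$, where $\upsilon$ is uniform on $[0,1]$ and $\theta$ is independent with density $\frac2\pi\cos^2\theta$ on $[0,\pi]$. By dominated convergence, $\EE[Y(K^{-v})Y(K^{-v'})]\to\min(v,v')$ for $v,v'\in[0,1]$. Under $F$ the density of $\ln|\omega|$ is at most $1/n$. So for $d>0$, by \eqref{A},
\[
\EE[(Y(te^d)-Y(t))^2]\le\frac1n\int_0^\infty\min\big(y(e^d-1),2,4/y\big)^2\frac{dy}y\le\frac{Cd}n .
\]
By Kolmogorov's tightness criterion, $v\mapsto Y(K^{-v})$ converges in law in $C[0,1]$ to a Brownian motion $B$.

The remaining values of $t$ are negligible. On the one hand $\EE[X''(0)^2]\le K^2/n$, so
\[
\EE\sup_{t\le1/K}|Y(t)-X'(0)|\le\EE\int_0^{1/K}|X''(t)|dt\le n^{-1/2}.
\]
On the other hand $r(0)\le1/n$, so $\EE\max_{[0,1]}X^2\le r(0)+2\EE|X(0)X'(0)|\to0$. Therefore
\[
\sup_{t\ge1}Y(t)^2\le2X(0)^2+2\sum_{j\ge1}j^{-2}\max_{[j,j+1]}X^2
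\]
tends to $0$ in $L^1$. Hence $(\sup Y,X'(0))$ converges in law to $(\max_{[0,1]}B,B_1)$, and the reflection principle gives the result.
\end{proof}

\section{Auxiliary statements on the lit set}\label{aux}

In this section and the next, $c$ and $C$ are positive absolute constants. We write $S$ for $S(\mu)$. For a $C^1$ function $Y$ with $Y(t)=o(t)$ at $+\infty$, put
\[
U(x;Y)=\max_{t\ge0}\big(Y(x+t)-\mu t\big),\qquad
w(x;Y)=(\mu-Y'(x))\,\ind_{\{U(x;Y)=Y(x)\}}\ge0 .
\]
Thus $U$ is the upper boundary of the shadow and $w$ is the flux received by the surface. The function $U(x;Y)-\mu x=\max_{y\ge x}(Y(y)-\mu y)$ is locally Lipschitz. It equals $Y(x)-\mu x$ on the lit set and is locally constant elsewhere. Hence
\begin{equation}\label{sun}
U'(x;Y)=\mu-w(x;Y)\quad\mbox{for almost every }x .
\end{equation}

We write $U(x)$ and $w(x)$ when $Y=X$. These processes are stationary. Since $\max_{[0,1]}|X|$ is square integrable, $X(t)=o(t)$ almost surely, and the bounds $X(0)\le U(0)\le\sum_{j\ge0}(\max_{[j,j+1]}X-\mu j)_+$ show that $U(0)$ is integrable. Integrating \eqref{sun} over $[0,1]$ gives $\EE[w(0)]=\mu$, which is \eqref{flux}.

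We use Pr\'ekopa's theorem \cite{Prekopa} in the following form: if $N$ is a Gaussian vector and $\Psi(N,t)\ge0$ is jointly log-concave, then $t\mapsto\EE[\Psi(N,t)]$ is log-concave. Being lit is a countable family of linear constraints on the path. By monotone approximation, the theorem applies to the functionals below.

\begin{lem}\label{third}
$\EE[w(0)^3]\le6\mu^3/S^2$.
\end{lem}
\begin{proof}
This is the classical comparison of a log-concave tail with an exponential one. The function $\psi(y)=\PP[0\mbox{ is lit},\,\mu-X'(0)\ge y]$ is log-concave on $[0,\infty)$, with $\psi(0)=S$ and $\int_0^\infty\psi=\mu$. The function $\psi_0(y)=Se^{-Sy/\mu}$ has the same value at $0$ and the same integral. As $\ln(\psi/\psi_0)$ is concave and vanishes at $0$, there is $y_0\ge0$ such that $\psi\ge\psi_0$ on $[0,y_0)$ and $\psi\le\psi_0$ on $(y_0,\infty)$. Thus $\int(y^2-y_0^2)(\psi-\psi_0)\le0$, and
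\[
\EE[w(0)^3]=3\int_0^\infty y^2\psi(y)dy\le3\int_0^\infty y^2\psi_0(y)dy=\frac{6\mu^3}{S^2}.\qedhere
\]
\end{proof}

Let $\tau$ be the first lit point in $[0,\infty)$. It is also the smallest maximizer of $X(t)-\mu t$ on $[0,\infty)$. Set
\[
a(\ell)=\PP[\tau\le\ell],\qquad\chi(\omega)=\EE[e^{i\omega\tau}],
\]
and denote by $\langle\,\cdot\,\rangle_k$ the average over $\omega\in[k/2,k]$.

\begin{lem}\label{tau}
The function $a$ is continuous and concave on $[0,\infty)$, with $a(0)=S$. Moreover $|\chi(\omega)|\le a(2/|\omega|)$ for $\omega\neq0$, and for all $k,z>0$,
\begin{equation}\label{chilow}
\big\langle(1-\cos\omega z)\,|\chi(\omega)|^2\big\rangle_k\ge c\,\min(1,kz)^2\,a(1/k)^2 .
\end{equation}
\end{lem}
\begin{proof}
By stationarity, $a(\ell+d)-a(\ell)$ is the probability that $(0,d]$ contains a lit point while $[-\ell,0]$ does not. This is nonincreasing in $\ell$. So the distribution function $a$ is concave on $[0,\infty)$, and hence continuous there. By Khinchine's representation of such laws, $\tau$ is distributed as the product of a random variable $L\ge0$ and an independent uniform variable on $[0,1]$. Therefore, for $\ell>0$,
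\[
a(\ell)=\EE[\min(1,\ell/L)],\qquad\chi(\omega)=\EE[A(\omega L)],
\]
and the upper bound on $|\chi|$ follows from \eqref{A}.

For $y>0$ we have $\mathrm{Re}\,A(y)=\sin y/y$ and $\mathrm{Im}\,A(y)=(1-\cos y)/y\ge0$. Let $c_0=\inf_{y\ge1}\langle1-\cos\omega y\rangle_1>0$. Then
\[
\big\langle\mathrm{Re}\,A(\omega L)+3c_0^{-1}\,\mathrm{Im}\,A(\omega L)\big\rangle_k\ge\tfrac12\min\big(1,1/(kL)\big).
\]
Indeed, the left side is at least $\sin1$ if $kL\le1$, and at least $(3-2)/(kL)$ otherwise. Taking expectations gives $\langle|\chi|\rangle_k\ge c_1a(1/k)$ for an absolute constant $c_1>0$. On $[k/2,k]$ we also have $|\chi|\le a(4/k)\le4a(1/k)$. Hence $|\chi|\ge c_1a(1/k)/2$ on a proportion at least $c_1/8$ of this interval. The proportion on which $1-\cos\omega z<\epsilon\min(1,kz)^2$ is at most $C\sqrt\epsilon$, uniformly in $k$ and $z$. Choosing $\epsilon$ with $C\sqrt\epsilon\le c_1/16$ proves \eqref{chilow}.
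\end{proof}

For each path, $\mu\mapsto\max_{t\ge0}(X(t)-\mu t)$ is convex, and the maximizer is unique wherever this function is differentiable. By Fubini's theorem, for almost every $\mu$ the maximizer is almost surely unique. {\it Until the end of Section \ref{Pf1} we assume that $\mu$ has this property.} This suffices for Theorem \ref{thm1}, because $S$ is nondecreasing.

The next lemma is the main tool. It bounds the effect of an arbitrary deformation of the surface in terms of the law of $\tau$.

\begin{lem}\label{tilt}
Let $f$ be a $C^1$ function with $f$ and $f'$ bounded. For almost every $x$,
\[
\EE[w(x;X+f)]\le\mu\exp\Big(-\frac1\mu\,\EE[f'(x+\tau)]\Big).
\]
\end{lem}
\begin{proof}
The function $\psi_x(t)=\EE[w(x;X+tf)]$ is log-concave by Pr\'ekopa's theorem. If $\kappa=|t|\,\|f'\|_\infty<\mu$, then $w(x;X+tf)$ lies between the values of $w(x;X)$ computed with the slopes $\mu-\kappa$ and $\mu+\kappa$. By \eqref{flux}, $|\psi_x(t)-\mu|\le|t|\,\|f'\|_\infty$ for small $t$. So $\psi_x$ has a finite right derivative $d(x)$ at $0$, and
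\[
\psi_x(1)\le\mu\,e^{d(x)/\mu}.
\]

It remains to identify $d$. The function $t\mapsto U(x;X+tf)$ is Lipschitz with constant $\|f\|_\infty$. As the maximizer defining $U(x)$ is almost surely unique, the derivative of this function at $0$ is the value of $f$ at the maximizing point. Thus $t\mapsto\EE[U(x;X+tf)]$ has derivative $\EE[f(x+\tau)]$ at $0$. By \eqref{sun}, for $x_1<x_2$,
\[
\int_{x_1}^{x_2}\psi_x(t)\,dx=\mu(x_2-x_1)+\EE[U(x_1;X+tf)]-\EE[U(x_2;X+tf)] .
\]
Differentiating, with bounded convergence on the left, we get $\int_{x_1}^{x_2}d(x)dx=\EE[f(x_1+\tau)-f(x_2+\tau)]$. Hence $d(x)=-\EE[f'(x+\tau)]$ almost everywhere.
\end{proof}

Define the stationary Gaussian process
\[
\zeta(x)=-\frac1\mu\int_{[0,\infty)}X'(x+t)\,\PP[\tau\in dt],
\]
whose spectral measure is $\mu^{-2}|\chi|^2F$.

\begin{lem}\label{CM}
For every $x$ and every $Z$ in the closed linear span of $X$ in $L^2$,
\[
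\EE[w(x)e^Z]\le\mu\exp\Big(\EE[\zeta(x)Z]+\frac12\EE[Z^2]\Big),\qquad\EE[w(x)Z]=\mu\,\EE[\zeta(x)Z].
\]
\end{lem}
\begin{proof}
Let $f(x)=\EE[X(x)Z]$. By the Cameron--Martin formula, $\EE[w(x)e^{Z-\EE[Z^2]/2}]=\EE[w(x;X+f)]$. Also $-\EE[f'(x+\tau)]/\mu=\EE[\zeta(x)Z]$. So Lemma \ref{tilt} gives the inequality for almost every $x$. Both sides are continuous in $x$, since a measurable stationary process with finite variance is continuous in $L^2$. The identity follows by replacing $Z$ with $tZ$ and letting $t\to0$ from both sides.
\end{proof}

We can now estimate the correlations of the flux. Let
\[
\Gamma(z)=\EE[w(0)w(z)],\qquad V(\ell)=\frac1\ell\int_0^\ell\Gamma(z)dz,\qquad\Delta(z)=\EE[(\zeta(z)-\zeta(0))^2].
\]

\begin{prop}\label{corr}
For all $\ell,z>0$,
\begin{equation}\label{Va}
\frac{\mu^2}{2a(\ell)}\le V(\ell)\le\frac{12\mu^2}{a(\ell)},
\end{equation}
\begin{equation}\label{Gamma}
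\Gamma(z)\le\sqrt6\,\frac{\mu^2}S\,e^{-\Delta(z)/16}.
\end{equation}
\end{prop}
\begin{proof}
Let $w_\ell=\frac1\ell\int_0^\ell w(x)dx$. As $\EE[w_\ell^2]=\frac2\ell\int_0^\ell(1-z/\ell)\Gamma(z)dz$ and $\Gamma\ge0$,
\[
\tfrac12\EE[w_\ell^2]\le V(\ell)\le2\EE[w_{2\ell}^2].
\]
Since $w_\ell=0$ on $\{\tau>\ell\}$, the Cauchy--Schwarz inequality gives $\mu^2\le a(\ell)\EE[w_\ell^2]$. This proves the lower bound in \eqref{Va}.

For $y>0$, choose a nondecreasing $C^1$ function $f$ with bounded derivative, such that $0\le f\le3y\ell$ and $f'=y$ on $[0,2\ell]$. Then $0\le U(\cdot\,;X+f)-U\le3y\ell$, so by \eqref{sun},
\[
\frac1\ell\int_0^\ell w(x;X+f)\,dx\ge(w_\ell-3y)_+ .
\]
For $x\in[0,\ell]$ we have $\EE[f'(x+\tau)]\ge y\,a(\ell)$. Lemma \ref{tilt} gives $\EE[(w_\ell-3y)_+]\le\mu e^{-ya(\ell)/\mu}$, whence
\[
\EE[w_\ell^2]=6\int_0^\infty\EE[(w_\ell-3y)_+]\,dy\le\frac{6\mu^2}{a(\ell)} .
\]
Applying this with $2\ell$, and using $a(2\ell)\ge a(\ell)$, completes the proof of \eqref{Va}.

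Next take $Z=(\zeta(z)-\zeta(0))/2$. By the Cauchy--Schwarz inequality and Lemma \ref{CM},
\[
\EE\sqrt{w(0)w(z)}\le\EE[w(0)e^Z]^{1/2}\,\EE[w(z)e^{-Z}]^{1/2}\le\mu\,e^{-\Delta(z)/8}.
\]
The Cauchy--Schwarz inequality also gives
\[
\Gamma(z)^2\le\EE\big[\sqrt{w(0)w(z)}\,\big]\,\EE\big[(w(0)w(z))^{3/2}\big]\le\mu\,e^{-\Delta(z)/8}\,\EE[w(0)^3],
\]
and \eqref{Gamma} follows from Lemma \ref{third}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{Pf1}

\subsection{The lower bound.}
Fix $\ell>0$ and let $Z=(X(0)-X(-\ell))/\ell-X'(0)$. If $0$ is lit, then $U(0)=X(0)$, while $U(-\ell)\ge X(-\ell)$ always holds. In that case \eqref{sun} gives
\[
\frac1\ell\int_{-\ell}^0w(x)dx\ge\mu-\frac{X(0)-X(-\ell)}\ell=w(0)-Z .
\]
Multiply by $w(0)$ and take expectations. By Lemma \ref{CM},
\[
\EE[w(0)^2]\le V(\ell)+\mu\,\EE[\zeta(0)Z]\le V(\ell)+\int|\chi(\omega)|\,|1-A(\omega\ell)|\,F(d\omega).
\]
By Lemma \ref{tau} and the concavity of $a$, we have $|\chi(\omega)|\le a(\ell)\max(1,2/(|\omega|\ell))$. By \eqref{A}, $|1-A(\omega\ell)|\le\min(2,|\omega|\ell/2)$. So the integrand is at most $2a(\ell)$. Together with \eqref{Va} and the inequality $\mu^2\le S\,\EE[w(0)^2]$, this yields
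\begin{equation}\label{key}
\frac{\mu^2}S\le\frac{12\mu^2}{a(\ell)}+2\sigma^2a(\ell)\qquad\mbox{for all }\ell>0 .
\end{equation}

Let $\mu<\sigma$. If $S\ge\mu/\sigma$ there is nothing to prove. Otherwise, since $a$ increases continuously from $S$ to $1$, we can choose $\ell$ with $a(\ell)=\mu/\sigma$. Then \eqref{key} gives $S\ge\mu/(14\sigma)$. The case $\mu\ge\sigma$ follows by monotonicity.

\subsection{The upper bound.}
Assume (H1), and define a finite measure and a nondecreasing continuous function by
\[
N(dk)=\mu^{-2}a(1/k)^2k^2\,G(dk),\qquad T(z)=\int\min(1,kz)^2N(dk).
\]
By \eqref{F}, $\int f\,dF\ge\frac1{4\pi}\int\langle f\rangle_k\,k^2G(dk)$ for every even $f\ge0$. Hence, by \eqref{chilow},
\[
\Delta(z)=\frac2{\mu^2}\int(1-\cos\omega z)|\chi(\omega)|^2F(d\omega)\ge16\,c_2\,T(z)
\]
for an absolute constant $c_2>0$. Inserting \eqref{Gamma} in the lower bound of \eqref{Va}, with $\ell=1/k$, we obtain
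\[
S\le2\sqrt6\;a(1/k)\,Q(k),\qquad\mbox{where }Q(k)=k\int_0^{1/k}e^{-c_2T(z)}dz .
\]
Square this inequality and integrate it against $k^2G(dk)$, which has mass $2\sigma^2$:
\begin{equation}\label{SQ}
\sigma^2S^2\le12\,\mu^2\int Q^2\,dN .
\end{equation}

We claim that the last integral is bounded by an absolute constant. For $j\ge1$ let $z_j=\sup\{z:c_2T(z)\le j\}\in(0,\infty]$. Then $e^{-c_2T(z)}\le\sum_je^{1-j}\ind_{\{z\le z_j\}}$, so
\[
Q(k)\le\sum_{j\ge1}e^{1-j}\min(1,kz_j).
\]
By monotone convergence, $\int\min(1,kz_j)^2N(dk)\le j/c_2$, also when $z_j=\infty$. Minkowski's inequality gives $\|Q\|_{L^2(N)}\le\sum_je^{1-j}\sqrt{j/c_2}$, as claimed. By \eqref{SQ}, $S\le C_0\mu/\sigma$.

Finally, with $y=\sigma/(\mu\sqrt{2\pi})$ we have $\max(1,y)\le1+\Lambda(\mu)\le1+y$. So $S_*(\mu)/\min(1,\mu/\sigma)$ lies in $[1/3,3]$, which gives the last assertion of the theorem. \qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{Pf2}

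We assume (H2) and (H3). Constants may now depend on the surface, and $\mu$ is small. After rescaling the two axes, $r(0)=\sigma=1$, so that $|r'|\le1$. By (H2), $r$ has four bounded continuous derivatives. Write $\Lambda=\Lambda(\mu)$, $\xi=X(0)$, $\eta=X'(0)$ and
\[
Z=X-\xi r+\eta r',\qquad X_{x,s}=xr-sr'+Z .
\]
Then $\xi$, $\eta$ and $Z$ are independent and $X=X_{\xi,\eta}$. The process $X_{x,s}$ is $X$ conditioned to have height $x$ and slope $s$ at $0$. Let $\mathcal L(x,s)$ be the event that $0$ is lit for $X_{x,s}$.

The idea is that a lit point is very high. Near such a point the surface is concave, as in the classical description of high excursions \cite{KS}. Only distant obstacles can then cast a shadow, and they hardly depend on the slope at $0$.

\subsection{Near obstacles and low points.}
Put $h=\sqrt{2\ln(1/\mu)}$. Choose $t_0>0$ such that $r''\le-1/2$ on $[0,t_0]$. Since $r$ tends to $0$, it is not periodic, and so $\sup_{t\ge t_0}r(t)<1$. Fix $b\in(0,1/8]$ with
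\[
r\le1-4b\mbox{ on }[t_0,\infty),\qquad b\,\|r'''\|_\infty\le1/8 ,
\]
and let $I=[-bh,\mu]$.

\begin{lem}\label{near}
There is $\gamma\in(0,b^2]$ such that, with $R=\mu^{-\gamma}$, we have $\PP[\max_{[0,R]}X>bh]=O(\mu^\gamma)$. Moreover there is an event $\mathcal G$, depending only on $Z$, with $\PP[\mathcal G^c]=O(\mu^\gamma)$, on which
\[
X_{x,s}(t)\le x+\mu t\qquad\mbox{for all }t\in[0,R],\ x\ge h/2,\ s\in I .
\]
\end{lem}
\begin{proof}
By Fernique's theorem and stationarity, there is $c\in(0,1]$ such that each of $\max_{[0,t_0]}Z''$, $\max_{[j,j+1]}|X|$ and $\max_{[j,j+1]}|Z|$ exceeds $y>0$ with probability at most $Ce^{-cy^2}$, uniformly in $j$. Take $\gamma=cb^2$ and
\[
\mathcal G=\Big\{\max_{[0,t_0]}Z''\le bh,\ \max_{[0,R]}Z\le bh\Big\}.
\]
As $e^{-cb^2h^2}=\mu^{2\gamma}$, a union bound gives both probability estimates. On $\mathcal G$ we have $X_{x,s}''\le-h/4+h/8+bh\le0$ on $[0,t_0]$, so $X_{x,s}(t)\le x+st\le x+\mu t$ there. On $[t_0,R]$ we have $X_{x,s}-x\le-4bx+2bh\le0$.
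\end{proof}

From now on,
\[
\delta=\gamma\beta/8,\qquad\theta=\mu^{2\delta},\qquad\alpha=\delta/4,\qquad x_0=(1-\alpha)h .
\]
Note that $R^{-\beta}=\mu^{8\delta}$, $\gamma\ge16\delta$ and $\PP[\xi>x_0]\le\mu^{1-\delta/2}$.

\begin{lem}\label{low}
We have $\PP[\xi\le x_0,\ 0\mbox{ is lit}]=O(\mu^4)$, and $\PP[\xi\le x_0,\ \mathcal L(\xi,s)]=O(\mu^4)$ uniformly in $s\in I$.
\end{lem}
\begin{proof}
Let $\mathcal B$ be the event that $X\le x_0+2$ on $[1/(2\mu),1/\mu]$. It contains the first event of the statement. Since $X=X_{\xi,s}+(s-\eta)r'$, by (H3) it also contains the intersection of the second event with the independent event $\{|\eta|\le1\}$. So it suffices to show that $\PP[\mathcal B]=O(\mu^4)$.

Let $\rho=\alpha^2/64$. As $r\to0$, the interval contains $n\ge c/\mu$ points at which the values of $X$ have pairwise covariances at most $\rho$. Slepian's lemma \cite{Slepian} states that raising the covariances of a centered Gaussian vector, with fixed variances, increases the probability that its maximum stays below a given level. With $N_0,\dots,N_n$ independent standard normal variables, we get for small $\mu$
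\[
\PP[\mathcal B]\le\PP\Big[\sqrt\rho\,N_0+\sqrt{1-\rho}\max_{1\le j\le n}N_j\le x_0+2\Big]\le\Phi(-2h)+\Phi\big((1-\alpha/2)h\big)^n .
\]
The first term is at most $\mu^4$, and the second is at most $\exp(-\mu^{-\alpha/2})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}.}
Let $s,s'\in I$ and $x\ge x_0$. For $t\ge R$ and small $\mu$,
\[
\big(X_{x+\theta,s'}(t)-x-\theta\big)-\big(X_{x,s}(t)-x\big)=-\theta(1-r(t))+(s-s')r'(t)\le-4b\theta+Ch\mu^{8\delta}\le0 .
\]
Together with Lemma \ref{near}, this shows that
\[
\mathcal L(x,s)\cap\mathcal G\subset\mathcal L(x+\theta,s').
\]
For $x\le2h$ we have $\varphi(x)\le e^{2h\theta+\theta^2/2}\varphi(x+\theta)$. As $g_\mu(s)=\int\PP[\mathcal L(x,s)]\varphi(x)dx$, we obtain
\[
g_\mu(s)\le e^{2h\theta+\theta^2/2}g_\mu(s')+\PP[\xi>2h]+\PP[\xi>x_0]\,\PP[\mathcal G^c]+\PP[\xi\le x_0,\ \mathcal L(\xi,s)] .
\]
By Lemmas \ref{near} and \ref{low}, this gives
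\begin{equation}\label{flat}
g_\mu(s)\le(1+C\mu^\delta)\,g_\mu(s')+C\mu^{1+\delta}\qquad\mbox{for all }s,s'\in I .
\end{equation}

The slopes outside $I$ are negligible. Indeed, splitting according to whether $\xi>x_0$,
\begin{equation}\label{tail}
\begin{split}
\int_{-\infty}^{-bh}(1+|s|)g_\mu(s)\varphi(s)ds
&\le\PP[\xi>x_0]\,\EE[(1+|\eta|)\ind_{\{\eta<-bh\}}]+C\,\PP[\xi\le x_0,\ 0\mbox{ is lit}]^{1/2}\\
&\le C\mu^{1-\delta/2+b^2}+C\mu^2\le C\mu^{1+\delta}.
\end{split}
\end{equation}
By \eqref{flux} and the definition of $\Lambda$, it follows that
\[
\int_I(\mu-s)g_\mu(s)\varphi(s)ds=\mu+O(\mu^{1+\delta}),\qquad
\int_I(\mu-s)\varphi(s)ds=\mu(1+\Lambda)+O(\mu^\gamma).
\]
Since $\mu(1+\Lambda)\to1/\sqrt{2\pi}$, the average of $g_\mu$ on $I$ with weight $(\mu-s)\varphi(s)$ is $(1+O(\mu^\delta))/(1+\Lambda)$, which is of order $\mu$. Averaging \eqref{flat} in $s'$ gives the upper bound on $g_\mu$ claimed in the theorem, and averaging it in $s$ gives the lower bound. The estimate of $S(\mu)=\int g_\mu\varphi$ then follows from \eqref{tail}. \qed

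\subsection{Proof of Theorem \ref{thm3}.}
By Lemma \ref{H1H3}, we may assume that both $r$ and $r'$ are $O(t^{-\beta})$, with $\beta\le1/2$. We first find how the probability of being lit depends on the height. Let
\[
M=\sup_{t\ge R}(X(t)-\mu t),
\]
and let $\psi_x$ be the continuous function equal to $1$ on $(-\infty,x-\theta]$, to $0$ on $[x+\theta,\infty)$, and affine in between.

\begin{lem}\label{height}
Uniformly for $x\in[(1-\delta/3)h,2h]$ and $s\in I$,
\[
\EE\big|\ind_{\mathcal L(x,s)}-\psi_x(M)\big|=O(\mu^\delta),\qquad
\EE[\psi_x(M)]=e^{-(1+\Lambda)\Phi(-x)}+O(\mu^\delta).
\]
\end{lem}
\begin{proof}
Let $f$ be continuous with compact support. By \eqref{sun}, $f(U)(\mu-w)$ is the derivative of a bounded stationary process, so it has mean zero. As $U(0)=\xi$ when $w(0)\ne0$, we get $\mu\,\EE[f(U(0))]=\EE[w(0)f(\xi)]$. Hence $\Pi(x)=\PP[U(0)\le x]$ has the density
\begin{equation}\label{density}
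\Pi'(x)=\frac{\varphi(x)}\mu\int_{-\infty}^\mu(\mu-s)\,\PP[\mathcal L(x,s)]\,\varphi(s)ds\le(1+\Lambda)\varphi(x).
\end{equation}
In particular $\Pi'\le\mu^{-\delta}$ on $[(1-\delta/3)h-1,\infty)$ for small $\mu$. By Lemma \ref{near}, $\PP[M\le y]=\Pi(y)+O(\mu^\gamma)$ for $y\ge bh$. So for $x$ in the stated range,
\[
\PP[|M-x|\le\theta]=O(\mu^\delta),\qquad\EE[\psi_x(M)]=\Pi(x)+O(\mu^\delta).
\]

On the event $\{|\xi|\le h,\,|\eta|\le h\}$, which has probability $1-O(\mu)$, we have $|X_{x,s}-X|\le Ch\mu^{8\delta}\le\theta$ on $[R,\infty)$. If in addition $\mathcal G$ holds and $|M-x|>\theta$, then $\ind_{\mathcal L(x,s)}=\psi_x(M)$. This proves the first estimate.

It follows that $\PP[\mathcal L(x,s)]=\Pi(x)+O(\mu^\delta)$ for $s\in I$. The slopes outside $I$ contribute $O(\mu^\gamma)$ to the integral in \eqref{density}, so
\[
\Pi'(x)=(1+\Lambda)\,\varphi(x)\,\big(\Pi(x)+O(\mu^\delta)\big).
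\]
In the variable $y=(1+\Lambda)\Phi(-x)$, this reads $d\Pi/dy=-\Pi+O(\mu^\delta)$. At $x=2h$ we have $0\le1-\Pi\le y=O(\mu^3)$ by \eqref{density}. Integrating from this point gives $\Pi=e^{-y}+O(\mu^\delta)$, which is the second estimate.
\end{proof}

Condition the field on $\mathbf X(0)=x$ and $\nabla\mathbf X(0)=\mathbf s$. By isotropy, along the ray of direction $e_i$ the conditioned field is the process $X_{x,\mathbf s\cdot e_i}$ built from the section $t\mapsto\mathbf X(te_i)$. Let $p(x)$ be the conditional probability that $0$ is lit from both directions. Since $\mathbf X(0)$ is independent of $\nabla\mathbf X(0)$, the probability in the theorem is $\int p(x)\varphi(x)dx$.

Apply Lemma \ref{height} to each section with its own slope $\mu_i$, and mark the corresponding objects with the index $i$. For small $\mu$, both ranges of heights contain $J=[x_0,3h/2]$. So for $x\in J$,
\[
p(x)=\EE[\psi_{x,1}(M_1)\psi_{x,2}(M_2)]+O(\mu^\delta).
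\]

We decouple the two rays in the manner of \cite{Muirhead}. Let $(N,N')$ be a Gaussian vector, and let $f_1,f_2$ be Lipschitz for the supremum norm, with constants $L_1,L_2$. The Gaussian covariance identity (\cite{AT}, Lemma 2.1.4) gives
\[
|\mathrm{Cov}(f_1(N),f_2(N'))|\le L_1L_2\max_{i,j}|\mathrm{Cov}(N_i,N'_j)| .
\]
As $e_1\ne e_2$, the points involved in $M_1$ are at distance at least $cR$ from those involved in $M_2$. Approximating the suprema by finite maxima, we see that the covariance of $\psi_{x,1}(M_1)$ and $\psi_{x,2}(M_2)$ is $O(\theta^{-2}R^{-\beta})=O(\mu^{4\delta})$. With $\Lambda_*=2+\Lambda(\mu_1)+\Lambda(\mu_2)$, which is of order $1/\mu$, we conclude that
\[
p(x)=e^{-\Lambda_*\Phi(-x)}+O(\mu^\delta)\qquad\mbox{uniformly for }x\in J .
\]

The Gaussian measure of $J$ is at most $\mu^{1-\delta/2}$. The heights above $J$ contribute $O(\mu^2)$ to $\int p\varphi$, and those below $J$ contribute $O(\mu^4)$ by Lemma \ref{low}. Therefore
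\[
\int p(x)\varphi(x)dx=\frac{e^{-\Lambda_*\Phi(-3h/2)}-e^{-\Lambda_*\Phi(-x_0)}}{\Lambda_*}+O(\mu^{1+\delta/2})=\frac{1+O(\mu^{\delta/2})}{\Lambda_*} .
\]
Replacing $\Lambda_*$ by $\Lambda_*-1$ changes this by a factor $1+O(\mu)$. This proves the theorem with $\delta'=\delta/2$. \qed

\end{document}
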